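\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\epsilon}
\newcommand{\concept}[1]{\textbf{#1}}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}
\newtheorem*{Thnon}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Co}{Corollary}
\newtheorem{Def}{Definition}
\newtheorem{Assump}{Assumption}
\newtheorem{Ex}{Example}
\newtheorem{Rem}{Remark}

\title{Conley's Fundamental Theorem for Hybrid Systems without Trapping Guards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kvalheim, Gustafson, and Koditschek proved Conley's fundamental theorem for compact deterministic hybrid systems with a trapping guard, and asked which hypotheses are necessary. Keeping their definitions, we prove three results. First, every metric hybrid system that is compact, or separable and deterministic, carries a function with all the dynamical properties of a complete Lyapunov function. This function is continuous off an explicit set, which is empty under their hypotheses. Second, we give a necessary and sufficient condition for a separable metric hybrid system to have such a function that is continuous everywhere. Third, for proper systems on locally compact separable spaces, a continuous one exists whenever the non-trapping points are chain recurrent for the reset map. In particular, mechanical systems with complete free motion, one unilateral constraint, and Newton's impact law have complete Lyapunov functions, regardless of grazing and without a compactness assumption.
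\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Conley \cite{Con} showed that a flow on a compact metric space has a continuous function which decreases strictly off the chain recurrent set and distinguishes the chain classes. Franks \cite{Fra} proved the same for homeomorphisms. Kvalheim, Gustafson, and Koditschek united the two results as follows.

\begin{Thnon}[{\cite[Thm~2]{KGK}}]
Let $H$ be a metric hybrid system such that (1) $H$ is deterministic, (2) each state has an infinite or Zeno execution, (3) the guard is trapping, and (4) the state space is compact. Then $H$ has a complete Lyapunov function.
\end{Thnon}

Hypothesis (3) says that trajectories starting near the guard hit it promptly and nearby. It fails for a particle that can graze a convex obstacle, and also for a ball bouncing under a linear spring force \cite[Ex.~6]{KGK}. Yet it cannot simply be deleted \cite[Ex.~4]{KGK}. The problem of finding the necessary properties is raised in \cite[\S7]{KGK}, and it is the subject of this paper. (Numbered references to \cite{KGK} follow the arXiv version.)

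\subsection{Contributions and organization of the paper}

We leave the definitions of hybrid system, chain, and complete Lyapunov function in \cite{KGK} unchanged. We call a function with all the required properties, except possibly continuity, a \emph{Conley function}.

Theorem~\ref{th:exist} shows that on a separable space \emph{either one} of hypotheses (1) and (4) yields a Conley function. It is continuous outside a set $\Gamma$ defined in terms of single flow arcs and their resets. Under (1)--(4) this set is empty, so the theorem above is a special case. Theorem~\ref{th:iff} characterizes the separable systems that have a complete Lyapunov function, and assumes none of (1)--(4). Theorem~\ref{th:graze} gives a sufficient condition that allows grazing and can be checked on the guard.

Definitions are collected in \S\ref{sec:prelim} and the theorems are stated in \S\ref{sec:main}. In \S\ref{sec:app} we apply them to smooth systems. There we obtain a Conley function continuous almost everywhere for an arbitrary reset, and a complete Lyapunov function for Newtonian impacts. The examples of \S\ref{sec:ex} rule out several natural strengthenings. The theorems are proved in \S\ref{sec:proofs}. The proofs take place in the original state space, because the suspension semiflow of \cite{KGK} is continuous only when the guard is trapping.

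\subsection{Related work}

Apart from \cite{KGK}, the closest results are those of Akin \cite{Akin}, Goebel \cite{Goe}, and Goebel and Teel \cite{GT1}. Akin constructs Lyapunov functions for hybrid systems formed from closed relations on compact metric spaces. Goebel proves Conley's decomposition for well-posed hybrid inclusions, and Goebel and Teel obtain smooth Lyapunov functions for such inclusions on $\R^n$; see also \cite{GT2}. These works allow set-valued flows, which we do not treat. They require limits of solutions to be solutions, and a deterministic system with grazing lacks this property. Adding the missing limits restores it, but can change the chain recurrent set (Ex.~\ref{ex:annulus}). The recent index and attractor theory of \cite{RK,KRW} retains the trapping guard condition. Chain recurrence for arbitrary relations and discontinuous maps is studied in \cite{AW,DF}.

Several of our tools are borrowed. Suprema along orbits and ternary sums are Conley's \cite{Con}. Theorem~\ref{th:iff} adapts the descriptions of Auslander's generalized recurrence \cite{Aus} by Fathi and Pageault \cite{FP}, Wiseman \cite{Wis}, and Akin and Wiseman \cite{AW}. From these we take the least-cost function and the idea of spending each of a sequence of tolerances only once. The passage from a closed preorder to a Lyapunov function in Theorem~\ref{th:graze} follows Nachbin \cite{Nac} and Akin \cite{Akin}, and uses a separation theorem of Minguzzi \cite{Min}.

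\section{Preliminaries}\label{sec:prelim}

\subsection{Hybrid systems and flow arcs}

A \concept{metric hybrid system (MHS)} $H=(X,F,G,\varphi,r)$ consists of a metric space $(X,d)$, a continuous local semiflow $\varphi$ on an open set $F\subseteq X$, a closed guard $G\subseteq X$, and a continuous reset $r\colon G\to X$. The extended metrics allowed in \cite{KGK} may be replaced by $\min(d,1)$ without affecting chain recurrence. The system is \concept{deterministic} if $F\cap G=\varnothing$. We call $H$ compact or separable if $X$ is. We set $d(x,\varnothing)=\infty$ and $\sup\varnothing=0$.

For $x\in F$, let $[0,\mu(x))$ be the domain of the trajectory of $x$, and let $\mu=0$ off $F$. The function $\mu$ is lower semicontinuous because the domain of $\varphi$ is open. A \concept{flow arc} of duration $t\in[0,\infty)$ is a continuous map $[0,t]\to X$ which is a $\varphi$-trajectory on $[0,t)$. Every point is a flow arc of duration zero. We write $J(x)$ for the set of durations of flow arcs from $x$, and $x\cdot t$ for the endpoint of the arc of duration $t$. Thus $J(x)$ is $[0,\mu(x))$ or $[0,\mu(x)]$, and $x\cdot t\in F$ exactly when $t<\mu(x)$. An \concept{execution} follows flow arcs, and may pass from a point $z\in G$ to $r(z)$ in zero time.

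\subsection{Chains and Conley functions}

The following restates \cite[Def.~4--7]{KGK}.

\begin{Def}
An \concept{$(\eps,T)$-chain} is a finite sequence of at least two flow arcs, each joined to the next by one of two kinds of jump.
\begin{itemize}
\item A \concept{reset jump} goes from $z\in G$ to a point at distance at most $\eps$ from $r(z)$.
\item A \concept{continuous-time jump} goes from $p\in F$ to a point at distance at most $\eps$ from $p$.
\end{itemize}
At least $T$ units of flow time must elapse before the first continuous-time jump and between any two of them.

Let $C_{\eps,T}(x)$ be the set of final points of $(\eps,T)$-chains from $x$. Put $C_n=C_{1/n,n}$ and $C(x)=\bigcap_{n\ge1}C_n(x)$. The \concept{chain recurrent set} is $R=\{x\mid x\in C(x)\}$. Points $x,y$ are \concept{chain equivalent} if $y\in C(x)$ and $x\in C(y)$.
\end{Def}

Write $x\succeq y$ if $y\in C(x)$ or $y=x\cdot t$ for some $t\in J(x)$. Chains can be concatenated with each other and with flow arcs, so $\succeq$ is a preorder. Since $r(z)\in C(z)$ for $z\in G$, we have $x\succeq y$ whenever an execution leads from $x$ to $y$.

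\begin{Def}
A pair $(x,y)$ is a \concept{descent} if either $x\in F\setminus R$ and some execution from $x$ is at $y$ at a positive time, or $x\in G\setminus R$ and $y=r(x)$. A \concept{Conley function} is a function $L\colon X\to\R$ such that:
\begin{enumerate}[label=(L\arabic*)]
\item $L(y)<L(x)$ for every descent $(x,y)$;
\item two points of $R$ have the same $L$-value exactly when they are chain equivalent;
\item $L(R)$ is nowhere dense.
\end{enumerate}
A \concept{complete Lyapunov function} \cite[Def.~12]{KGK} is a continuous Conley function.
\end{Def}

\subsection{Singular points}

\begin{Def}
A point $z\in X\setminus F$ is \concept{trapping} if $x_i\to z$ and $t_i\in J(x_i)$ imply $t_i\to0$ and $x_i\cdot t_i\to z$. The remaining points of $X\setminus F$ form the \concept{singular set} $S$.

The system is \concept{proper} if every trajectory with $\mu(x)<\infty$ converges as $t\uparrow\mu(x)$, and, for each compact $K$ and each $T$, the flow arcs of duration at most $T$ that meet $K$ lie in one compact set.
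\end{Def}

Hypotheses (1) and (2) of the introduction imply that $X=F\sqcup G$ and that trajectories with $\mu(x)<\infty$ converge. Adding (4) makes $H$ proper. Adding (3), which makes $\mu$ and the extended semiflow continuous near $G$ \cite[Def.~11]{KGK}, gives $S=\varnothing$.

\begin{Lem}\label{lem:limit}
Let $H$ be proper. Suppose $x_i\to x$, $t_i\in J(x_i)$, and $t_i\to t<\infty$. Then at least one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $t\in J(x)$ and $x_i\cdot t_i\to x\cdot t$.
\item $\mu(x)\le t$, the point $z=x\cdot\mu(x)$ is in $S$, and $x_i\cdot s_i\to z$ for some $s_i\in[0,t_i]$.
\end{enumerate}
\end{Lem}

\begin{proof}
If $t<\mu(x)$, continuity of $\varphi$ gives (i). Otherwise put $z=x\cdot\mu(x)$. There are $s_i\in[0,t_i]$ with $s_i\to\mu(x)$ and $x_i\cdot s_i\to z$. Indeed, if $\mu(x)=0$ take $s_i=0$; if not, diagonalize the convergence $x_i\cdot s\to x\cdot s$, valid for each $s<\mu(x)$. If $z\in S$ we have (ii). If $z$ is trapping, then $t_i-s_i\to0$ and $x_i\cdot t_i\to z$, which is (i).
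\end{proof}

\section{Main results}\label{sec:main}

We first describe where discontinuities can occur. Consider the following subsets of $\R\times X$, with the maximum metric:
\[
E(x)=\{(t,x\cdot t)\mid t\in J(x)\},\qquad E'(x)=\{(t,r(x\cdot t))\mid t\in J(x),\ x\cdot t\in G\}.
\]
Let $P(x)$ be the set of initial points of flow arcs ending at $x$.

\begin{Def}[Exceptional set]
A point $x$ is \concept{regular} if, for all $T,\delta>0$, the following holds for every $x'$ sufficiently near $x$. Each point of $E(x)$ with $t\le T$ is within $\delta$ of $E(x')$, each point of $E(x')$ with $t\le T$ is within $\delta$ of $E(x)$, and the same is true of $E'$.

For $m\ge1$, the \concept{wake} $W_m$ is the closure of the set of points $x$ for which there are flow arcs of duration at most $m$ whose final points tend to $x$ and whose initial points stay bounded away from $P(x)$.

The \concept{exceptional set} $\Gamma$ consists of the non-regular points, together with the points $x$ such that $\{x\cdot t\mid t\in J(x),\ t\le m\}$ has distance zero from $W_m$ for some $m$.
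\end{Def}

Note that $\Gamma$ is not pulled back through resets. A point need not be exceptional merely because its execution grazes after an earlier impact.

\begin{Assump}\label{as:B}
For all $x\in X$ and $T>0$, the set $\{w\mid (t,w)\in E'(x),\ t\le T\}$ is totally bounded.
\end{Assump}

This holds if $H$ is compact or proper. It also holds if $H$ is deterministic, since the set then has at most one point.

\begin{Th}[Existence]\label{th:exist}
Let $H$ be a separable MHS satisfying Assumption~\ref{as:B}; for instance, any compact MHS or any separable deterministic MHS. Then $H$ has a Conley function $L\colon X\to[0,1]$ which is continuous at every point of $X\setminus\Gamma$ and satisfies $L(x)\ge L(y)$ whenever $x\succeq y$.
\end{Th}

Continuity everywhere is governed by a no-cycle condition.

\begin{Def}[Routes]
A \concept{budget} is a sequence $\beta=(\beta_k)_{k\ge1}$ of continuous functions $X\to(0,\infty)$. A pair of points is \concept{free} if it is a descent or its two points are chain equivalent. A \concept{$\beta$-leg} is a finite sequence $x_0,\dots,x_l$, $l\ge0$, whose non-free steps $(x_i,x_{i+1})$ can be given distinct labels $k$ so that $d(x_i,x_{i+1})<\beta_k(x_i)$. A \concept{$\beta$-route} is a finite concatenation of $\beta$-legs, joined at points of $R$. We write $x\rightsquigarrow y$ if there is a $\beta$-route from $x$ to $y$ for every budget $\beta$.
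\end{Def}

Thus each tolerance may be spent once, and the budget is restored at recurrent points. If $X$ is compact, constant functions $\beta_k$ suffice.

\begin{Th}[Characterization]\label{th:iff}
A separable MHS has a complete Lyapunov function if and only if both of the following hold.
\begin{enumerate}[label=(\alph*)]
\item No descent $(x,y)$ satisfies $y\rightsquigarrow x$.
\item Any $x,y\in R$ with $x\rightsquigarrow y$ and $y\rightsquigarrow x$ are chain equivalent.
\end{enumerate}
\end{Th}

Call $z\in G$ \concept{reset recurrent} if for every $\eps>0$ there are points $z=z_0,z_1,\dots,z_l=z$ of $G$, with $l\ge1$, such that $d(r(z_i),z_{i+1})\le\eps$ for $i<l$. Fixed and periodic points of $r$ are reset recurrent.

\begin{Th}[Recurrent grazing]\label{th:graze}
Let $H$ be a proper MHS on a locally compact separable space. Suppose that every point of $S$ is a reset recurrent point of $G$. Then the preorder $\succeq$ is closed, and $H$ has a complete Lyapunov function $L$ with $L(x)\ge L(y)$ whenever $x\succeq y$.
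\end{Th}

\begin{Rem}
The proofs of Theorems~\ref{th:exist} and \ref{th:iff} use neither continuity of $r$ nor closedness of $G$. These two theorems therefore also apply to the models with discontinuous resets mentioned in \cite[SM \S A.1]{KGK}.
\end{Rem}

\section{Applications}\label{sec:app}

We say that $H$ has an \concept{ambient flow} if $X$ is a closed subset of a metric space carrying a continuous flow $\Phi$ that extends $\varphi$. Such a system is proper.

\begin{Prop}\label{prop:Gamma}
Let $H$ be a proper MHS with $X=F\sqcup G$.
\begin{enumerate}[label=(\alph*)]
\item If $S=\varnothing$, then $\Gamma=\varnothing$.
\item If $H$ has an ambient flow $\Phi$, then $\Gamma\subseteq\Phi(\R\times\cl S)$.
\end{enumerate}
\end{Prop}

\begin{proof}
A point with $\mu(x)=\infty$ is regular, because $\varphi$ is continuous and has open domain. Suppose that $\mu(x)<\infty$ and $x\cdot\mu(x)\notin S$, and let $x_i\to x$. Only alternative (i) of Lemma~\ref{lem:limit} can occur. Together with lower semicontinuity this gives $\mu(x_i)\to\mu(x)$, and then
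\[
x_i\cdot\min(t,\mu(x_i))\to x\cdot\min(t,\mu(x))\quad\text{uniformly in }t\ge0.
\]
Since $E'(x_i)$ is the single point $(\mu(x_i),r(x_i\cdot\mu(x_i)))$, the point $x$ is regular. So every non-regular point flows into $S$.

Next suppose that $q_i\cdot t_i\to x$, with $t_i\le m$ and $q_i$ bounded away from $P(x)$. By properness we may assume $q_i\to q$ and $t_i\to t$. Alternative (i) would give $q\in P(x)$, so $z=q\cdot\mu(q)\in S$ with $\mu(q)\le t$. This is impossible if $S=\varnothing$, which proves (a). In case (b) we get $x=\Phi^{t-\mu(q)}(z)$, so $W_m$ lies in the closed set $\Phi([0,m]\times\cl S)$. The sets $\{x\cdot t\mid t\in J(x),\ t\le m\}$ are compact, so they have distance zero from $W_m$ only if they meet it. This proves (b).
\end{proof}

Part (a) and Theorem~\ref{th:exist} recover \cite[Thm~2]{KGK}, with compactness weakened to separability and properness.

Now let $M$ be a second countable smooth manifold with any compatible metric. Let $Y$ be a complete $C^1$ vector field with flow $\Phi$, and let $\psi\colon M\to\R$ be $C^1$. As in \cite[Prop.~3]{KGK}, put
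\[
X=\{\psi\ge0\},\qquad G=\{\psi=0,\ Y\psi\le0\},\qquad F=X\setminus G.
\]
A trajectory cannot leave $X$ without meeting $G$, so following $\Phi$ until it meets $G$ defines a local semiflow on $F$. Any continuous $r\colon G\to X$ then gives an MHS $H$. Let $\Theta=\{\psi=Y\psi=0\}$ be the tangency set.

\begin{Co}\label{co:smooth}
\begin{enumerate}[label=(\alph*)]
\item If $0$ is a regular value of $\psi$, then $H$ has a Conley function which is continuous at almost every point.
\item If every point of $\Theta$ is reset recurrent or trapping, then $H$ has a complete Lyapunov function.
\end{enumerate}
\end{Co}

\begin{proof}
Points of $G$ with $Y\psi<0$ are trapping, so $\cl S\subseteq\Theta$. Theorem~\ref{th:graze} gives (b). In case (a), $\Phi$ restricts to a $C^1$ map $\R\times\psi^{-1}(0)\to M$ between manifolds of equal dimension, with critical set $\R\times\Theta$. By Sard's theorem $\Phi(\R\times\Theta)$ has measure zero. Now apply Theorem~\ref{th:exist} and Prop.~\ref{prop:Gamma}(b).
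\end{proof}

\begin{Co}[Newtonian impacts]\label{co:newton}
Consider a mechanical system on a Riemannian manifold $Q$, given by a complete $C^1$ second order vector field on $TQ$. Impose the constraint $c\ge0$, where $c\colon Q\to\R$ is smooth and has $0$ as a regular value, and the impact law
\[
r(q,v)=\Big(q,\ v-(1+e)\frac{dc(v)}{|\nabla c|^2}\nabla c\Big),\qquad e\in[0,1].
\]
The resulting MHS has a complete Lyapunov function on its entire state space.
\end{Co}

\begin{proof}
Take $M=TQ$ and $\psi(q,v)=c(q)$. Then $\Theta=\{c(q)=dc(v)=0\}$, and $r$ fixes each point of $\Theta$.
\end{proof}

For this impact law, Cor.~\ref{co:newton} removes both the compactness hypothesis and the Lie derivative hypothesis of \cite[Cor.~1]{KGK}. It covers billiards with smooth convex obstacles. It also explains why the spring system of \cite[Ex.~6]{KGK} has a complete Lyapunov function.

\section{Examples}\label{sec:ex}

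The first two examples show that neither the non-regular points nor the wake can be left out of $\Gamma$. Both satisfy hypotheses (1), (2), and (4). The symbol $*$ denotes an isolated point.

\begin{Ex}[Discontinuity throughout $\Gamma$]\label{ex:annulus}
Let $X=(S^1\times[0,1])\sqcup\{*\}$, with rigid rotation on the annulus. Choose $z$ on the circle $K=S^1\times\{0\}$, and let $G=\{z,*\}$, $F=X\setminus G$, and $r\equiv *$. Then $S^1\times(0,1]$ is one chain class. For large $T$ and small $\eps$, every chain from a point of $K$ resets to $*$ and stays there, so $K\cap R=\varnothing$.

Every Conley function is therefore constant on $S^1\times(0,1]$ and injective on $K$. Hence it is continuous at no more than one point of $K$, while $\Gamma\subseteq K$ by Prop.~\ref{prop:Gamma}(b). Adding limits of executions would let trajectories pass through $z$ and would make all of $K$ recurrent.
\end{Ex}

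\begin{Ex}[Discontinuity at regular points]
Let $X=([0,3]\times[0,1])\sqcup\{*\}$, with $\dot s=s$ and $\dot u=0$ in coordinates $(s,u)$. Let
\[
G=(\{1,3\}\times[0,1])\cup\{(2,0),*\},\qquad F=X\setminus G.
\]
Put $r=(0,0)$ on $\{3\}\times[0,1]$ and $r=*$ elsewhere. The set $(2,3)\times(0,1]$ lies in one chain class. Indeed, a chain can reset to $(0,0)$, move along the equilibria $\{s=0\}$, leave them slowly, and jump over $\{s=1\}$.

The points $(s,0)$ with $2<s<3$ are regular but not recurrent. To see the latter, take $\eps<1/2$ and $T>\log3$. The last arc of a chain ending at such a point starts in $(2,3)\times\{0\}$, so the last jump is a continuous-time jump. The preceding arc lies in $\{s>1\}$. It therefore lasts less than $T$ and cannot follow a reset jump, which violates the timing rule. As in Ex.~\ref{ex:annulus}, a Conley function is continuous at no more than one point of $(2,3)\times\{0\}$.
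\end{Ex}

\begin{Ex}[Assumption~\ref{as:B} cannot be dropped from Theorem~\ref{th:exist}]
Enumerate the pairs of rationals $0<p_j<q_j<1$, $j\ge1$. Form a tree, with its path metric, by joining copies $[-2,0]_j$ of $[-2,0]$ to one copy of $[0,1)$ at $0$. Inside the product of $[0,1]$ with this tree, let
\[
X=([0,1]\times[0,1))\cup\bigcup_j\big([0,p_j]\times[-2,0]_j\big),
\]
with coordinates $(s,u)$. On $F=\{u\ne-1\}$, points with $u<-1$ are stationary, and the others move by $\dot s=0$, $\dot u=1$. The guard is the union of the segments $[q_j,1]\times\{1-2^{-j}\}$. The $j$th segment resets to the point $(0,-2)$ of the $j$th strip.

Take $\eps<1/2$ and $T>2$. A chain enters $\{u>-1\}$ only by a continuous-time jump, and flow arcs there last less than $2$, so its next jump is a reset. Each return to $\{u\ge0\}$ therefore has a strictly smaller $s$-coordinate, and no point of $\{u\ge0\}$ is recurrent. On the other hand, $(s,\frac14)\succeq(s',0)$ whenever $s'<s$, by a choice of $j$ with $s'\le p_j<q_j\le s$. A Conley function monotone for $\succeq$ would give uncountably many disjoint nonempty intervals $(L(s,\frac14),L(s,0))$, which is impossible.
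\end{Ex}

\begin{Ex}[Limits of Theorem~\ref{th:graze}]\label{ex:decomp}
Reset recurrence of the singular points cannot be weakened to $S\subseteq R$. In \cite[Ex.~4]{KGK} one has $S=\{0,2\}\subseteq R$, and there is no complete Lyapunov function. Condition (a) of Theorem~\ref{th:iff} fails there: the descent $(3,-1)$ is undone by the free step from $-1$ to $2$, one small error to the right, and a descent to $3$.

Nor do the hypotheses of Theorem~\ref{th:graze} imply the decomposition formula $R=\bigcap(A\cup A^*)$ of \cite[Thm~1]{KGK}, in which attracting sets are $\omega$-limit sets of trapping sets. Let $X=[0,1]$, $G=\{0,1\}$, and $r\equiv0$, with unit speed on $F=(0,1)$. Then $S=\{0\}$ is fixed by $r$, and $R=X$. But $A=\omega(X)=\{0\}$ is an attracting set with $A^*=\varnothing$.
\end{Ex}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Traps and ternary sums}

An \concept{$(\eps,T)$-trap} is a set $V$ which contains, for each $v\in V$, all flow arcs from $v$ and the set $C_{\eps,T}(v)$. For example, $C_{\eps,T}(x)$ is one. A trap remains a trap if $\eps$ is decreased or $T$ is increased, and $(\eps,T)$-traps are closed under unions and intersections.

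\begin{Lem}\label{lem:tail}
Let $V$ be an $(\eps,T)$-trap and $\eps'\le\eps$. An $(\eps',T')$-chain that visits $V$ after at most $T'-T$ units of flow time ends in $V$.
\end{Lem}

\begin{proof}
No continuous-time jump occurs less than $T$ units of flow time after the visit. So the rest of the chain is a flow arc or an $(\eps,T)$-chain.
\end{proof}

Call $f\colon X\to[0,1]$ \concept{elementary} if $f(y)\le f(x)$ for each descent $(x,y)$, $f$ is constant on each chain class, and $f(R)\subseteq\{0,1\}$. A family of elementary functions \concept{separates} if some member takes different values at $x$ and $y$ whenever $(x,y)$ is a descent or a pair of inequivalent points of $R$.

\begin{Lem}\label{lem:sum}
If $(f_j)_{j\ge1}$ is a separating family, then $L=\sum_j 2\cdot3^{-j}f_j$ is a Conley function, continuous wherever all the $f_j$ are. If $X$ is separable, every separating family of continuous functions has a countable separating subfamily.
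\end{Lem}

\begin{proof}
Property (L1) is immediate. For $x\in R$, the numbers $2f_j(x)$ are the ternary digits of a point of the Cantor set, which gives (L2) and (L3). The series converges uniformly. For the last claim, apply the Lindel\"of property to the open sets $\{(x,y)\mid f(x)\ne f(y)\}$ in $X\times X$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:exist}}

Fix a countable dense set $D\subseteq X$. An \concept{index} is a triple $(Q,n,m)$, where $Q\subseteq D$ is finite, possibly empty, and $n,m\ge1$ are integers. There are countably many indices. We attach a function $f$ to each.

Let $V$ be the smallest $(1/n,n)$-trap containing $\{w\mid d(w,Q)<1/n\}$. Put
\[
\Lambda=Q\cup r(V\cap G)\cup\{v\cdot t\mid v\in V,\ n\le t<\mu(v)\},\qquad \kappa(w)=\min\{1,\,n\,d(w,\Lambda)\}.
\]
The definition of a trap shows that the open set $\{\kappa<1\}$ is contained in $V$. With $\theta(t)=\min\{1,\max\{0,t-2n\}\}$, define
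\begin{align*}
h(x)&=\max\Big\{\sup_{(t,w)\in E'(x)}\kappa(w),\ \sup_{(t,w)\in E(x)}\theta(t)\kappa(w)\Big\},\\
g(x)&=\min\{1,d(x,V)\}+\mathbf 1_{W_m\setminus V}(x),\\
a(x)&=\sup_{t\in J(x)}g(x\cdot t)+\int_{J(x)}g(x\cdot t)\,dt\ \in[0,\infty],\\
f(x)&=1-(1-h(x))\,e^{-a(x)}.
\end{align*}
The integrand is Borel, since $W_m$ is closed and $\{t\mid x\cdot t\in V\}$ is an interval. Informally, $h(x)<1$ certifies that all fine chains from $x$ fall into $V$, and $a$ measures progress towards $V$. No formula looks past the first reset, which is why discontinuities do not propagate through resets.

\begin{Lem}\label{lem:elem}
If $h(x)<1$, then $C(x)\subseteq V$ and $a(x)<\infty$. Moreover, $f=0$ on $V$, $f=1$ on $R\setminus V$, and $f(x)\ge f(y)$ whenever $x\succeq y$. In particular $f$ is elementary.
\end{Lem}

\begin{proof}
Let $h(x)<1$, and consider an $(\eps,3n+1)$-chain from $x$ with $\eps<(1-h(x))/n$. If its first arc lasts at least $2n+1$, then $\kappa(x\cdot(2n+1))\le h(x)<1$, so the chain visits $V$ at time $2n+1$. Otherwise its first jump is a reset jump from some $z$ with $d(r(z),\Lambda)\le h(x)/n$, and this jump lands in $\{\kappa<1\}\subseteq V$. In both cases the chain ends in $V$ by Lemma~\ref{lem:tail}. Hence $C(x)\subseteq V$. Also $g$ is bounded and vanishes on $V$, and either $J(x)$ is bounded or $x\cdot(2n+1)\in V$. So $a(x)<\infty$.

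Let $v\in V$. Every reset along the arc of $v$ has its image in $\Lambda$, and $v\cdot t\in\cl\Lambda$ for all $t\in J(v)$ with $t>n$. Thus $h(v)=a(v)=f(v)=0$. If $x\in R\setminus V$, then $C(x)\not\subseteq V$, so $h(x)=1$ and $f(x)=1$.

Both $h$ and $a$ are nonincreasing along flow arcs, the former because $\theta$ is nondecreasing. Hence so is $f$. Finally, let $y\in C(x)$. Either $h(x)=1$ and $f(x)=1$, or $y\in V$ and $f(y)=0$.
\end{proof}

\begin{Lem}\label{lem:cont}
The function $f$ is continuous at every $x\notin\Gamma$.
\end{Lem}

\begin{proof}
Since $x$ is regular, $h$ is lower semicontinuous at $x$. If $h(x)=1$, the claim follows from $h\le f\le1$. So assume $h(x)<1$.

We claim that there is $T$ such that, for all $x'$ near $x$, the times $t\ge T$ contribute nothing to $h(x')$ or $a(x')$. If $\mu(x)<\infty$, regularity gives $\mu(x')\to\mu(x)$, and $T=\mu(x)+1$ works. If $\mu(x)=\infty$, then $x'\cdot(2n+1)$ lies in $\{\kappa<1\}\subseteq V$ for $x'$ near $x$, and $T=3n+2$ works.

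The sets $W_m$ increase with $m$ and $x\notin\Gamma$, so the arc of $x$ up to time $T+1$ has positive distance from $W_m$. By regularity, the arcs of nearby points avoid $W_m$ up to time $T$. The indicator in $g$ may therefore be ignored near $x$.

The three suprema are then suprema of Lipschitz functions over $E(x')$ or $E'(x')$, to which only times $t\le T$ contribute. By regularity they are continuous at $x$. As $x'\to x$, the integrands $g(x'\cdot t)\mathbf 1_{J(x')}(t)$ converge for every $t\ne\mu(x)$. They are bounded and supported in $[0,T]$, so the integrals converge too.
\end{proof}

It remains to show that there are enough indices.

\begin{Lem}\label{lem:seed}
For every $x\in X$ and $l\ge1$, there are $Q$ and $n$ such that $V\subseteq C_l(x)$ and $h(x)\le1/2$.
\end{Lem}

\begin{proof}
Let $n=2l$. Let $K$ consist of the points $w$ with $(t,w)\in E'(x)$ for some $t\le n$, together with $x\cdot n$ if $n<\mu(x)$. Chains with one jump show that $C_l(x)$ contains the ball of radius $1/l$ about each point of $K$. By Assumption~\ref{as:B}, there is a finite $Q\subseteq D$ such that each of $Q$ and $K$ lies within $1/(2n)$ of the other. Then $C_l(x)$ is a $(1/n,n)$-trap containing the $1/n$-neighborhood of $Q$, so $V\subseteq C_l(x)$.

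We have $\kappa\le1/2$ on $K$, so the times $t\le n$ contribute at most $1/2$ to $h(x)$. If $J(x)$ contains later times, then $x\cdot n\in K\subseteq V$. In that case later resets have their images in $\Lambda$, and $x\cdot t\in\cl\Lambda$ for $t>2n$. So the later times contribute zero.
\end{proof}

\begin{Lem}\label{lem:enough}
For every $x\notin R$ there is an index with $h(x)<1$ and $g(x)>0$.
\end{Lem}

\begin{proof}
If $x\in W_m$ for some $m$, choose $l$ with $x\notin C_l(x)$ and apply Lemma~\ref{lem:seed}. Then $x\in W_m\setminus V$, so $g(x)\ge1$.

Suppose that $x$ lies in no $W_m$. By Lemma~\ref{lem:seed}, it suffices to find $l$ with $x\notin\cl C_l(x)$. If there is none, choose $(1/i,i)$-chains from $x$ to points $x_i\to x$. Fix $\eps,T>0$.

If the last arc lasts longer than $T$ for infinitely many $i$, take such an $i$ large. Stop that arc at a point of $F$ just before its end, and add a continuous-time jump to $x$.

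Otherwise the last arcs have bounded duration. Since $x$ is in no wake, their initial points $q_i$ satisfy $d(q_i,P(x))\to0$. Redirect the last jump to a nearby point of $P(x)$, and flow from there to $x$.

For large $i$, either construction gives an $(\eps,T)$-chain from $x$ to $x$. Thus $x\in R$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
By Lemmas~\ref{lem:sum}, \ref{lem:elem}, and \ref{lem:cont}, it suffices to show that the functions $f$ form a separating family.

Let $x,y\in R$ be inequivalent, say $y\notin C_l(x)$. For $Q,n$ as in Lemma~\ref{lem:seed}, we have $x\in C(x)\subseteq V$ and $y\notin V$. So $f(x)=0$ and $f(y)=1$.

Every descent begins with a reset or with a flow arc of positive duration, and each $f$ is monotone for $\succeq$. So it suffices to treat $x\notin R$ with $y=r(x)$, or with $y=x\cdot t$ and $0<t<\mu(x)$.

If $y\in C(x)$, take the index given by Lemma~\ref{lem:enough} for $x$. Then $y\in V$ and $a(x)\ge g(x)>0$, so $f(y)=0<f(x)$. This covers $y=r(x)$. It also covers $y=x\cdot t$ when some $x\cdot s$ with $s\le t$ is recurrent.

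In the remaining case, Lemma~\ref{lem:enough} applies to $x\cdot s$ for every $s\in[0,t]$. Since $h(y)\le h(x\cdot s)$, the sets $\{s\in[0,t]\mid g(x\cdot s)>0\}$, taken over the indices with $h(y)<1$, cover $[0,t]$. One of these countably many sets has positive measure. For that index $a(y)$ is finite and $a(x)>a(y)$. Together with $h(x)\ge h(y)$ and $h(y)<1$, this gives $f(x)>f(y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:iff}}

\begin{proof}[Proof of necessity]
Let $L$ be a complete Lyapunov function. By (L1) and (L2), it suffices to show that $x\rightsquigarrow y$ implies $L(y)\le L(x)$. Suppose $L(x)<L(y)$. By (L3), there is an interval $[c,c+\delta]\subseteq(L(x),L(y))$ with $\delta>0$ that misses $L(R)$.

Let $\beta_k(w)$ be the supremum of the radii $\rho\le1$ such that $L$ oscillates by at most $2^{-k}\delta$ on the open ball of radius $\rho$ about $w$. This function is positive and $1$-Lipschitz, so $\beta$ is a budget. Free steps do not increase $L$, so a $\beta$-leg increases $L$ by less than $\delta$. A leg that starts in $\{L<c\}$ thus ends in $\{L<c+\delta\}$, and it ends in $\{L<c\}$ if it ends in $R$. By induction, every $\beta$-route from $x$ ends in $\{L<c+\delta\}$. None reaches $y$.
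\end{proof}

\begin{proof}[Proof of sufficiency]
Suppose that there is no $\beta$-route from $y$ to $x$ for some budget $\beta$. We construct a continuous elementary $f$ with $f(y)=0$ and $f(x)=1$. By (a) and (b), such functions form a separating family, so Lemma~\ref{lem:sum} then finishes the proof.

Put $u_{k,c}(w)=\min\{1,d(w,c)/\beta_k(w)\}$, and define pseudometrics
\[
p_k(v,w)=\sup_{c\in X}|u_{k,c}(v)-u_{k,c}(w)|,\qquad p=\sup_{k\ge1}\frac{p_k}{k}.
\]
We have $p_k\le1$ and
\[
p_k(v,w)\le\frac{d(v,w)+2|\beta_k(v)-\beta_k(w)|}{\beta_k(v)},
\]
so $p$ is continuous. Taking $c=w$ shows that $p_k(v,w)<1$ implies $d(v,w)<\beta_k(v)$.

Define the \emph{cost} of a finite sequence of points to be the sum of $p$ over its non-free steps. A sequence of cost less than $1$ is a $\beta$-leg. Indeed, its $k$th most expensive non-free step has $p<1/k$, hence $p_k<1$, and may be given the label $k$.

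Let $A$ consist of $y$ and all points of $R$ reachable from $y$ by a $\beta$-route. Let $f(w)$ be the smaller of $1$ and the infimum of the costs of sequences from $A$ to $w$. Appending one step shows that $|f(v)-f(w)|\le p(v,w)$, and that $f$ does not increase along free steps. Clearly $f=0$ on $A$. If $f(w)<1$, then a $\beta$-leg joins $A$ to $w$, so a $\beta$-route joins $y$ to $w$. Hence $f=1$ at $x$ and on $R\setminus A$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:graze}}

Throughout this subsection $H$ satisfies the hypotheses of Theorem~\ref{th:graze}. Reset recurrence enters only through the inclusion
\begin{equation}\label{eq:ball}
\{w\mid d(w,z)<\eps/2\}\subseteq C_{\eps,T}(z)\qquad(z\in S,\ \eps,T>0).
\end{equation}
To see it, take a cycle of resets through $z$ with errors at most $\eps/2$ and move its last landing point.

A limit of flow arcs may pass through $S$ infinitely often, or slide along it. The next lemma shows that chains can follow such a limit nonetheless.

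\begin{Lem}\label{lem:arcs}
Suppose $x_i\to x$, $t_i\in J(x_i)$, $t_i\to t<\infty$, and $x_i\cdot t_i\to y$. Then $x\succeq y$.
\end{Lem}

\begin{proof}
In case (i) of Lemma~\ref{lem:limit} we have $y=x\cdot t$. Assume case (ii). Fix $\eps,T>0$ and put $V=C_{\eps,T}(x)$ and $Z=S\cap V$. We show that $y\in V$. By \eqref{eq:ball}, the set $Z$ contains $x\cdot\mu(x)$, and $V$ contains every point at distance less than $\eps/2$ from $Z$.

For large $i$ there is therefore a last time $u_i\in[0,t_i]$ with $d(x_i\cdot u_i,Z)\le\eps/4$. If $u_i=t_i$ infinitely often, then $d(y,Z)\le\eps/4$ and $y\in V$.

Otherwise use properness to pass to a subsequence along which $x_i\cdot u_i\to x'$ and $t_i-u_i\to t'$. Then $d(x',Z)\le\eps/4$, so $x'\in V$. Apply Lemma~\ref{lem:limit} to the arcs from $x_i\cdot u_i$ to $x_i\cdot t_i$, which stay at distance at least $\eps/4$ from $Z$. In case (ii) they would approach $x'\cdot\mu(x')\in S\cap V=Z$, which is impossible. So $y=x'\cdot t'\in V$.
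\end{proof}

\begin{Lem}\label{lem:chains}
Let $\chi_i$ be $(\eps_i,T_i)$-chains from $x_i$ to $y_i$, with $\eps_i\to0$ and $T_i\to\infty$. Fix $\eps,T>0$.
\begin{enumerate}[label=(\alph*)]
\item If $x_i\to x$, then $y_i\in C_{\eps,T}(x)$ for infinitely many $i$.
\item If $y_i\to y$, then $y\in C_{\eps,T}(x_i)$ for infinitely many $i$.
\end{enumerate}
\end{Lem}

\begin{proof}
We pass to subsequences freely.

(a) Put $V=C_{\eps,T}(x)$. By Lemma~\ref{lem:tail}, it suffices to show that $\chi_i$ visits $V$ by flow time $T+1$ for infinitely many $i$.

Suppose that the first arcs last at least $T+1$, and apply Lemma~\ref{lem:limit} with $t_i=T+1$. In case (i) we have $T<\mu(x)$, so $x_i\cdot T\to x\cdot T$, and $V$ contains the $\eps$-ball about $x\cdot T$. In case (ii), $x_i\cdot s_i$ tends to $x\cdot\mu(x)$, which is an interior point of $V$ by \eqref{eq:ball}.

Suppose instead that the first arcs last less than $T+1$. For large $i$ the first jump is then a reset jump from some $z_i\in G$. By properness we may assume that $z_i\to z\in G$ and that the durations converge. Lemma~\ref{lem:arcs} gives $x\succeq z$, so $V$ contains the $\eps$-ball about $r(z)$. The landing points of the first jumps tend to $r(z)$, so they eventually lie in $V$.

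(b) If the last arcs last longer than $T$, stop each just before its end and add a continuous-time jump to $y$. Otherwise, by properness, we may assume that their durations converge and that their initial points tend to some $q$. Redirecting the last jump to $q$ shows that $q\in C_{\eps,T}(x_i)$ for large $i$. Lemma~\ref{lem:arcs} gives $q\succeq y$, so $y\in C_{\eps,T}(x_i)$.
\end{proof}

We use the following extension of Nachbin's separation theorem, which is a special case of the extension and separation theorem in \cite[\S3]{Min}.

\begin{Thnon}[\cite{Min}]
Let $\succeq$ be a closed preorder on a locally compact, $\sigma$-compact space $X$. Let $A$ and $B$ be disjoint closed sets, with $A$ a lower set and $B$ an upper set. Then there is a continuous $f\colon X\to[0,1]$ such that $f|_A=0$, $f|_B=1$, and $f(v)\ge f(w)$ whenever $v\succeq w$.
\end{Thnon}

\begin{proof}[Proof of Theorem~\ref{th:graze}]
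\textbf{Step 1: $\succeq$ is closed.} Let $x_i\succeq y_i$, with $x_i\to x$ and $y_i\to y$. If infinitely many of these pairs are joined by flow arcs of uniformly bounded duration, use Lemma~\ref{lem:arcs}.

Otherwise we may assume that they are joined by $(\eps_i,T_i)$-chains with $\eps_i\to0$ and $T_i\to\infty$, since a long flow arc becomes such a chain when a trivial jump is inserted at its midpoint. By Lemma~\ref{lem:chains}(b), there are $i_1<i_2<\cdots$ with $y\in C_k(x_{i_k})$ for all $k$. Applying Lemma~\ref{lem:chains}(a) to these chains gives $y\in C(x)$.

\textbf{Step 2: separation.} Suppose $y\not\succeq x$. For some $n$, the $(1/n,n)$-trap
\[
V=\{y\cdot t\mid t\in J(y)\}\cup C_n(y)
\]
omits $x$. Write $C_k(V)=\bigcup_{v\in V}C_k(v)$, and put
\[
A_0=\bigcap_{k}C_k(V),\qquad B_0=\{w\mid C_k(w)\not\subseteq V\text{ for every }k\}.
\]
By concatenation, $A_0$ is a lower set and $B_0$ is an upper set. Also
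\[
R\cap V\subseteq A_0\subseteq V,\qquad R\setminus V\subseteq B_0\subseteq X\setminus V.
\]

Both sets are closed. If $w_k\in A_0$ and $w_k\to w$, choose $v_k\in V$ with $w_k\in C_k(v_k)$; Lemma~\ref{lem:chains}(b) gives $w\in A_0$. If $w_k\in B_0$ and $w_k\to w$, choose $y_k\in C_k(w_k)\setminus V$; Lemma~\ref{lem:chains}(a) gives $w\in B_0$.

By Step 1, $A=A_0\cup\{w\mid y\succeq w\}$ is a closed lower set contained in $V$, and $B=B_0\cup\{w\mid w\succeq x\}$ is a closed upper set disjoint from $V$. A locally compact separable metric space is $\sigma$-compact, so Minguzzi's theorem applies. It gives a continuous monotone $f$ with $f(y)=0$ and $f(x)=1$. Since $R\subseteq A\cup B$, this function is elementary.

\textbf{Step 3: these functions form a separating family.} We first note that $v\succeq w$ implies $w\in C(v)$ if $v$ or $w$ is recurrent. So two inequivalent points of $R$ can be named $x,y$ with $y\not\succeq x$.

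Now let $(x,y)$ be a descent, and suppose $y\succeq x$. If $y\in C(x)$ or $x\in C(y)$, concatenation gives $x\in R$. Otherwise $y=x\cdot t$ with $t>0$, and $x=y\cdot s$ for some $s$. Then $x$ is a periodic point of $\varphi$, and again $x\in R$. This contradicts the definition of a descent, so $y\not\succeq x$.

Thus Step 2 applies to all the required pairs, and Lemma~\ref{lem:sum} produces the desired function $L$.
\end{proof}

\section{Conclusion}

In the hybrid form of Conley's fundamental theorem, the trapping guard condition is needed only for continuity. Without it a Conley function still exists, and its discontinuities can be confined to the set $\Gamma$. Theorem~\ref{th:iff} says exactly when they can be removed, and Theorem~\ref{th:graze} shows that they can be removed for the grazing produced by Newtonian impacts.

The criterion of Theorem~\ref{th:iff} quantifies over all budgets, so it is a characterization and not a finite test. We have also not addressed smoothness of the Lyapunov function. Finally, Ex.~\ref{ex:decomp} shows that an attractor theory for grazing systems, extending \cite{KRW,RK}, will need attracting sets larger than $\omega$-limit sets.

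\end{document}
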